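\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathrm B}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\PP}{\mathfrak P}
\newcommand{\F}{\mathcal F}
\newcommand{\Of}{\mathcal O}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Chow ring of degenerations of the plane]{On the Chow ring of the stack of degenerations of the projective plane}
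\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow ring of the stack $\PP$ of all degenerations of $\Pro^2$ with quotient singularities, with no bound on the singularities. It is a fiber product of Chow rings of classifying stacks, taken over the tree of Markov triples. With rational coefficients it is the $S_3$-invariant part of the Stanley--Reisner ring of the Farey triangulation, modulo one linear form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

Fulghesu \cite{Ful} began the study of Chow rings of moduli stacks that contain all degenerations of a given kind, stable or not. His example was the stack $\mathfrak M_0$ of nodal degenerations of $\Pro^1$. He computed the rational Chow ring of the locus of curves with at most three nodes, adding one stratum at a time. Oesinghaus \cite{Oes} treated chains of rational curves, and Bae and Schmitt \cite{BS} found generators and relations for the rational Chow groups of all of $\mathfrak M_{0,n}$.

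In this paper we pass to dimension two. We consider the stack $\PP$ of surfaces with quotient singularities that have a $\Q$-Gorenstein smoothing to $\Pro^2$. These surfaces were studied by Manetti \cite{Man} and classified by Hacking and Prokhorov \cite{HP}. They are the partial smoothings of the weighted planes $\Pro(a^2,b^2,c^2)$, where
$$a^2+b^2+c^2=3abc.$$
The surfaces that occur in the K-moduli spaces of plane curves \cite{ADL} are of this kind. Like $\mathfrak M_0$, the stack $\PP$ is smooth, is not of finite type, and has a classifying stack as a dense open substack. Unlike $\mathfrak M_0$, it has infinitely many boundary divisors. We know of no earlier computation of its Chow ring.

\subsection{Description of contents}

The positive solutions $\tau=(a,b,c)$ with $a\le b\le c$ form a tree with root $(1,1,1)$. We write $\tau'$ for the parent of $\tau$. Let $G_\tau$ be a Levi subgroup of $\Aut\Pro(a^2,b^2,c^2)$. It is $\PGL_3$ for $(1,1,1)$, it is $\SO_3\times\Gm$ for $(1,1,2)$, and it is a torus of rank two in every other case. In Section \ref{stack} we describe $\PP$ and a common subgroup $H_\tau$ of $G_\tau$ and $G_{\tau'}$, which is $\SO_3$ for $(1,1,2)$ and $\Gm$ otherwise. Our main result (Theorem \ref{main}) is the equality
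$$
A^*(\PP)=\Big\{(f_\tau)\in\prod_\tau A^*(\B G_\tau)\ :\ f_\tau|_{H_\tau}=f_{\tau'}|_{H_\tau}\Big\}
$$
with integer coefficients. The same proof gives the integral cohomology and the homotopy type of $\PP$ (Corollary \ref{top}).

With rational coefficients there is a closed form. Let $\F$ be the Farey triangulation, each vertex $v$ being labelled with its Markov number $p(v)$, and let $\Q[\F]$ be its completed Stanley--Reisner ring. Then (Theorem \ref{rational})
$$
A^*_\Q(\PP)=\Big(\Q[\F]\Big/\big(\textstyle\sum_v p(v)^2x_v\big)\Big)^{S_3}.
$$
On each open substack of finite type, two kinds of classes generate the rational Chow ring.

\smallskip
{\bf Boundary classes.} Every $\tau\ne(1,1,1)$ gives a smooth divisor $D_\tau$, with class $\delta_\tau$. These classes satisfy no linear relation.

\smallskip
{\bf Mumford classes.} These are $\kappa_i=\Pi_*(-K)^{i+2}$, where $\Pi$ is the universal surface and $K$ its relative canonical class. They generate a polynomial ring $\Q[\kappa_1,\kappa_2,\kappa_3]$.

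\smallskip
We use the gluing lemma of Vezzosi and Vistoli \cite{VV}, as Fulghesu does. It requires Euler classes that are not zero divisors. For the natural stratification this fails on $\mathfrak M_0$ at five nodes, and on $\PP$ already in codimension one (Remark \ref{zerodiv}). We get around this by adding up to four strata at once. The main step is Proposition \ref{levi}: the surfaces in these strata degenerate to one toric surface, compatibly with all their automorphisms. The use of such canonical degenerations comes from K-stability \cite{BHJ,BHLX}. The shape of the answer resembles the decomposition found by Abreu, Granja and Kitchloo \cite{AGK} for complex structures on rational ruled surfaces.

Our scope is limited in two ways. We do not treat non-normal degenerations of the plane. We also obtain nothing on the main open problem for Chow rings of moduli of curves, the Faber--Zagier conjecture (see \cite{Pix}).

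\section{Description of the stack $\PP$}\label{stack}

We work over $\C$. A flat family of surfaces with quotient singularities is \emph{$\Q$-Gorenstein} if it is locally induced by an equivariant deformation of the index one covers. Equivalently, the reflexive powers $\omega^{[m]}$ of its dualizing sheaf are flat and commute with base change.

The $\Q$-Gorenstein families of projective surfaces with quotient singularities and ample anticanonical class form an algebraic stack, locally of finite type \cite{AH}. Using the embeddings given by $\omega^{[-m]}$, one sees that its diagonal is affine and that its open substacks of finite type are quotient stacks. There are no local-to-global obstructions to deformations \cite[Proposition 3.1]{HP}. The local deformations are unobstructed, because the index one covers are hypersurfaces. So this stack is smooth.

\begin{defi}
We denote by $\PP$ the connected component that contains $\Pro^2$, and we call its complex points \emph{Manetti surfaces}. A surface $S$ is a \emph{generization} of $S_0$ if $S_0$ lies in the closure of the point $S$.
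\end{defi}

A smooth Manetti surface is a del Pezzo surface of degree $9$. So the smooth ones form the dense open substack $\B\PGL_3$.

We define $A^i(\PP)$ as the inverse limit of the Chow groups \cite{EG} of the open substacks of finite type. We define $A^i_\Q(\PP)$ as the limit of their rational Chow groups. All limits and products of graded rings are taken degree by degree.

\subsection{Markov triples}

A \emph{Markov triple} is a solution of $a^2+b^2+c^2=3abc$ in positive integers. We recall some classical facts \cite{Aig}. The entries are pairwise coprime, and none is divisible by $3$ or by $4$. Replacing $c$ with
$$c'=3ab-c=(a^2+b^2)/c$$
gives another Markov triple, called a \emph{mutation}. The ordered triples, joined by the mutations in the three positions, form a trivalent tree.

The letter $\tau$ always denotes a triple with $a\le b\le c$. If $\tau\neq(1,1,1)$ then $c'\le b<c$, and the \emph{parent} $\tau'$ is $(a,b,c')$, reordered. Iterating leads to $(1,1,1)$. Only $(1,1,1)$ and $(1,1,2)$ have repeated entries.

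Let $\Pro_\tau=\Pro(a^2,b^2,c^2)$, with coordinates $X,Y,Z$ and torus $T_\tau$. The character group $M_\tau$ consists of the Laurent monomials of degree zero, and we identify $A^*(\B T_\tau)$ with $\Sym M_\tau$. Set
$$
m_a=\frac{(XYZ)^a}{X^{3bc}},\qquad m_b=\frac{(XYZ)^b}{Y^{3ac}},\qquad m_c=\frac{(XYZ)^c}{Z^{3ab}}=\frac{(XY)^c}{Z^{c'}}.
$$
These characters are primitive, since $\gcd(c,3ab)=1$ and likewise for $a$ and $b$. We write $M_\tau$ additively and put $x_p=m_p/p\in M_\tau\otimes\Q$ for each entry $p$. The three $x_p$ are affinely independent, and the Markov equation gives
\begin{equation}\label{linear}
a^2x_a+b^2x_b+c^2x_c=0.
\end{equation}
Hence any two of them form a basis of $M_\tau\otimes\Q$.

For $\tau\ne(1,1,1)$, the point $P_\tau=(0:0:1)$ is a singularity of type
$$W_\tau=\tfrac1{c^2}(a^2,b^2)=\tfrac1{c^2}(1,ck-1),\qquad k\equiv 3b/a \pmod c.$$
Here $k$ is prime to $c$, so $W_\tau$ is a Wahl singularity of index $c$. The next lemma allows us to avoid the Markov uniqueness conjecture.

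\begin{lemma}\label{types}
The singularities $W_\tau$ are pairwise non-isomorphic. Every singular point of $\Pro_\tau$ other than $P_\tau$ has type $W_\sigma$ for a strict ancestor $\sigma$ of $\tau$.
\end{lemma}

\begin{proof}
Isomorphic singularities have the same index. So let $(a,b,c)$ and $(\alpha,\beta,c)$ be triples with largest entry $c$ that give isomorphic singularities. After exchanging $\alpha$ and $\beta$ if necessary, $c^2$ divides $a^2\beta^2-\alpha^2b^2$. By the Markov equation
$$a^2\beta^2-\alpha^2b^2\equiv 3cb\beta(a\beta-\alpha b)\pmod{c^2},$$
so $a\beta\equiv\alpha b\pmod c$. Thus $a\beta+\alpha b$ is prime to the odd part $c_0$ of $c$, and $c_0^2$ divides $a\beta-\alpha b$. From $c'\le b$ we get $ab\le c/2$, and in the same way $\alpha\beta\le c/2$. So $a\beta$ and $\alpha b$ lie between $1$ and $c^2/4\le c_0^2$. They are therefore equal, and $(a,b)=(\alpha,\beta)$ by coprimality.

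For the second claim, $cc'\equiv a^2\pmod{b^2}$ gives $\frac1{b^2}(a^2,c^2)=\frac1{b^2}(c'^2,a^2)$. The same holds with $a$ and $b$ exchanged. So the other singularities of $\Pro_\tau$ occur on $\Pro_{\tau'}$, and we conclude by induction.
\end{proof}

\subsection{Stratification of $\PP$ by singularities}

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2]{HP}}]\label{HP}
Every Manetti surface is a generization of some $\Pro_\tau$, obtained by smoothing a subset of its singular points.
\end{theorem}

In particular, the singular points of a Manetti surface are Wahl singularities of pairwise distinct indices.

The index one cover of $W_\tau$ is $\xi\eta=\zeta^c$, where $\xi=X^c$, $\eta=Y^c$ and $\zeta=XY$ in the chart $Z=1$. The versal $\Q$-Gorenstein deformation of $W_\tau$ is the quotient of
$$\xi\eta=\zeta^c+s$$
by $\mu_c$. Its fibers over $s\ne0$ are smooth, and $T_\tau$ acts on the parameter $s$ through $m_c$.

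Let $D_\tau\subset\PP$ be the locus of surfaces having a point of type $W_\tau$. As there are no local-to-global obstructions, the $D_\tau$ form a locally finite family of smooth divisors meeting transversally. The Euler sequence shows that the tangent sheaf of $\Pro_\tau$ has no $H^1$. So the space of first order deformations of $\Pro_\tau$ is the sum of the characters $m_p$ over the entries $p>1$. The summand $m_p$ is the normal line to the divisor of the corresponding singular point.

\begin{lemma}\label{slice}
Let $I$ be a set of at most two singular points of $\Pro_\tau$, indexed by the entries of $\tau$. Let $\mathfrak Z\subset \PP$ be the intersection of the divisors of the remaining singular points, and let $V_I$ be the sum of the characters $m_p$ for $p\in I$. There is a smooth morphism
$$f\colon[V_I/T_\tau]\longrightarrow\mathfrak Z$$
which sends $0$ to $\Pro_\tau$ with its torus action. It identifies the orbits in $V_I$ with the generizations of $\Pro_\tau$ in $\mathfrak Z$. The point $p$ is smoothed in $f(v)$ exactly when $v_p\ne0$.
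\end{lemma}

\begin{proof}
We apply the local structure theorem \cite[Theorem 1.1]{AHR} to $\mathfrak Z$ and the subgroup $T_\tau\subset\Aut\Pro_\tau$. It gives an affine $T_\tau$-scheme $U$, a fixed point $o$, and a smooth morphism $[U/T_\tau]\to\mathfrak Z$ under which the preimage of $\B\Aut\Pro_\tau$ is $[o/T_\tau]$. So $U$ is smooth, with tangent space $V_I$ at $o$. We may take $U$ connected.

The characters of $V_I$ are linearly independent, so some one-parameter subgroup has only positive weights on $V_I$. Then $\Of(U)$ is positively graded and regular, and $U\simeq V_I$ equivariantly.

The divisor of the point $p$ pulls back to a smooth invariant divisor with normal character $m_p$ at the origin. This must be $\{v_p=0\}$. So distinct orbits have distinct images. Each orbit has $0$ in its closure, and the image of $f$ is open. Hence the image consists exactly of the generizations of $\Pro_\tau$ in $\mathfrak Z$.
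\end{proof}

\subsection{Mutations}\label{mutations}

Let $\tau\ne(1,1,1)$. Following \cite{HP}, we consider the surfaces
\begin{equation}\label{family}
\{xy=sz^{c'}+tw^c\}\subset\Pro(a^2,b^2,c,c'),\qquad (s,t)\ne(0,0),
\end{equation}
in coordinates $x,y,z,w$. The four weights are pairwise coprime. So (\ref{family}) is the coarse space of a flat family of hypersurfaces in a smooth stack whose stacky points are isolated. It follows that the family is $\Q$-Gorenstein, with $-K=\Of(c+c')$.

The fiber over $(0,1)$ is $\Pro_\tau$, through $(x,y,z,w)=(X^c,Y^c,Z,XY)$. Symmetrically, the fiber over $(1,0)$ is $\Pro(a^2,b^2,c'^2)=\Pro_{\tau'}$. The fibers with $st\ne0$ are quasi-smooth and are all isomorphic to one surface $S_\tau$. Its singularities have orders $a^2$ and $b^2$, omitting any order equal to $1$. By Lemma \ref{slice}, $S_\tau$ is the unique generization of $\Pro_\tau$ that smooths $P_\tau$ and no other point. It is also a generization of $\Pro_{\tau'}$.

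\begin{defi}\label{groups}
We set $G_{(1,1,1)}=\PGL_3$.

For $\tau=(1,1,2)$ and $t=1$, the family (\ref{family}) is $xy-w^2=sz$. Let $H_\tau=\SO_3$ be the special orthogonal group of $xy-w^2$. Let $G_\tau=\SO_3\times\Gm$, where $\Gm$ acts on $z$ with weight $-1$ and on $s$ with weight $1$.

For every other $\tau$ we set $G_\tau=T_\tau$, and we let $H_\tau=\Gm$ act on (\ref{family}) with weights $(1,-1,0,0)$.
\end{defi}

The automorphisms of $\Pro_\tau$ come from graded automorphisms of its coordinate ring, so $G_\tau$ is a Levi subgroup of $\Aut\Pro_\tau$. Since $m_c$ is primitive, for every $\tau\neq(1,1,1)$ we have
\begin{equation}\label{split}
G_\tau\simeq H_\tau\times\Gm,\qquad A^*(\B G_\tau)=A^*(\B H_\tau)[m_c],
\end{equation}
where $m_c$ is the second projection.

The group $H_\tau$ is also a subgroup of $G_{\tau'}$. For $(1,1,2)$ this is the standard inclusion $\SO_3\subset\PGL_3$, seen on the fiber $s=t=1$. In the other cases $H_\tau$ lies in $T_{\tau'}$. The restrictions of characters to $H_\tau$ are then
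\begin{equation}\label{restr}
X^iY^jZ^k\longmapsto \frac{i-j}{c}\ \text{ on }\Pro(a^2,b^2,c^2),\qquad
X^iY^jZ^k\longmapsto \frac{i-j}{c'}\ \text{ on }\Pro(a^2,b^2,c'^2).
\end{equation}
For $(1,1,2)$, these formulas give the restrictions to a maximal torus of $\SO_3$.

From now on $\Sigma$ denotes a finite nonempty set of triples that is closed under taking parents. A \emph{leaf} of $\Sigma$ is an element other than $(1,1,1)$ with no child in $\Sigma$. Let $\PP_\Sigma\subset\PP$ be the open complement of the divisors $D_\tau$ with $\tau\notin\Sigma$.

\begin{propos}\label{points}
The complex points of $\PP_\Sigma$ are the generizations of the surfaces $\Pro_\tau$ with $\tau\in\Sigma$. If $\tau$ is a leaf of $\Sigma$, those of $D_\tau\cap\PP_\Sigma$ are the generizations of $\Pro_\tau$ that do not smooth $P_\tau$.
\end{propos}

\begin{proof}
These generizations lie in $\PP_\Sigma$ by Lemma \ref{types}. Conversely, let $S$ be in $\PP_\Sigma$. By Theorem \ref{HP} it is a generization of some $\Pro_\tau$, and we choose $\tau$ with $c$ minimal. Suppose that $\tau\notin\Sigma$. Then $S$ smooths $P_\tau$. It is not $\Pro^2$, so it smooths at most two points. By Lemma \ref{slice} it is a generization of $S_\tau$, hence of $\Pro_{\tau'}$. This contradicts the choice of $\tau$.

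If a generization of $\Pro_\sigma$ lies in $D_\tau$, then so does $\Pro_\sigma$. By Lemma \ref{types}, $\tau$ is $\sigma$ or an ancestor of $\sigma$. When $\sigma\in\Sigma$ and $\tau$ is a leaf, this forces $\sigma=\tau$.
\end{proof}

So each $\PP_\Sigma$ has finitely many complex points and is of finite type. These substacks exhaust $\PP$, and $A^*(\PP)=\varprojlim A^*(\PP_\Sigma)$.

\subsection{The gluing lemma}

The following is \cite[Lemma 4.4]{VV}, in the geometric form used in \cite{Ful}.

\begin{lemma}\label{glue}
Let $i\colon D\to\mathfrak X$ be a smooth divisor in a smooth quotient stack. Suppose that the first Chern class $e$ of its normal bundle is not a zero divisor in $A^*(D)$. Then $i_*$ is injective, and restriction gives an isomorphism
$$A^*(\mathfrak X)\simeq A^*(\mathfrak X\smallsetminus D)\times_{A^*(D)/(e)}A^*(D).$$
Here a class on $\mathfrak X\smallsetminus D$ is sent to $A^*(D)/(e)$ by extending it to $\mathfrak X$ and restricting to $D$. The same holds for singular cohomology.
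\end{lemma}

\begin{proof}
The map $i^*i_*$ is multiplication by $e$. So $i_*$ is injective and the localization (or Gysin) sequence is short exact. The map $i^*$ sends the kernel of restriction to $\mathfrak X\smallsetminus D$ isomorphically onto the ideal $(e)$, and the claim follows.
\end{proof}

\section{Fundamental classes on $\PP$}

\subsection{Automorphism groups}

\begin{lemma}\label{discrep}
An automorphism of a Manetti surface fixes every divisorial valuation of log discrepancy less than $1$.
\end{lemma}

\begin{proof}
The automorphism fixes each singular point, because the indices are distinct. The minimal resolution of $\frac1{n^2}(1,nk-1)$ is a chain of curves. An automorphism can reverse this chain only if $(nk-1)^2\equiv1\pmod{n^2}$. This forces $n=2$, and then the chain is a single curve. So every exceptional curve is mapped to itself.

A valuation as in the statement is exceptional over the surface. If it is not a curve on the minimal resolution, we reach it by repeatedly blowing up its center. All log discrepancies are positive. Blowing up a node of the exceptional locus gives the sum of the log discrepancies of the two branches. Blowing up any other point gives a log discrepancy greater than $1$. From one step to the next the log discrepancy increases. So only nodes are blown up, and the automorphism fixes all of these.
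\end{proof}

Fix $\tau\ne(1,1,1),(1,1,2)$. We apply Lemma \ref{slice} to the set $I$ of singular points of $\Pro_\tau$ other than $P_\tau$, and we write $V=V_I$ and $T=T_\tau$. This gives a smooth morphism $f\colon[V/T]\to D_\tau$.

\begin{propos}\label{levi}
Let $v\in V$, with stabilizer $T_v\subset T$, and let $S=f(v)$. Then $\Aut S$ is the semidirect product of $T_v$ and a normal unipotent subgroup.
\end{propos}

\begin{proof}
Let $\lambda\colon\Gm\to T$ be given by $\lambda(u)(X:Y:Z)=(X:Y:uZ)$. Its pairings with $m_a$ and $m_b$ are $a$ and $b$, which are positive. So $u\mapsto\lambda(u)v$ extends to $\A^1$. Pulling back the universal surface, we get a $\Q$-Gorenstein family $\mathcal S\to\A^1$ with an action of $\Gm\times T_v$, such that
$$\mathcal S_0=\Pro_\tau,\qquad \mathcal S\smallsetminus\mathcal S_0=S\times\Gm.$$
Let $\nu$ be the restriction of $\ord_{\mathcal S_0}$ to $\C(S)\subset\C(S)(u)$. By $\Gm$-invariance,
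\begin{equation}\label{gauss}
\ord_{\mathcal S_0}\Big(\sum\varphi_iu^i\Big)=\min_i\big(\nu(\varphi_i)+i\big)\qquad\text{for }\varphi_i\in\C(S).
\end{equation}

\emph{Step 1: $\nu$ is divisorial, with log discrepancy $c'/c$.} By Sumihiro's theorem, $P_\tau$ has a $\Gm$-invariant affine neighborhood $\Spec R$ in $\mathcal S$. Every orbit in $\{Z\ne0\}\subset\Pro_\tau$ has $P_\tau$ in its closure, and an affine scheme contains no complete curve. So this neighborhood meets $\mathcal S_0$ exactly in $\{Z\ne0\}$.

We grade $R$ so that $u$ has degree $-1$. Then $X^iY^j/Z^k\in R/uR$ has degree $k\ge0$. Thus $R$ is the Rees algebra of the filtration of $R/(u-1)$ by $\nu$, and the associated graded ring is $R/uR$. This ring has dimension two and equals $\C$ in degree zero. So $\nu$ is divisorial, and it is centered at a point $P\in S$ whose orbit in $\mathcal S$ tends to $P_\tau$.

For $m$ sufficiently divisible, choose a homogeneous section $\Omega$ of $\omega^{[m]}_{\mathcal S/\A^1}$ that generates it at $P_\tau$. The orbifold coordinates at $P_\tau$ have degrees $a^2/c^2$ and $b^2/c^2$. So $\Omega$ has degree $m(a^2+b^2)/c^2=mc'/c$. Its restriction $\Omega_1$ to $S$ generates $\omega_S^{[m]}$ at $P$, and $\Omega_1=u^{mc'/c}\,\Omega$ on $S\times\Gm$. Hence $\ord_{\mathcal S_0}$ has log discrepancy $1+c'/c$ over $S\times\A^1$. By (\ref{gauss}), this number is one more than the log discrepancy of $\nu$ over $S$ (see \cite[Section 4]{BHJ}).

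\emph{Step 2: $\Aut S$ acts on $\mathcal S$.} Since $c$ is the largest entry of $\tau$, we have $c'/c<1$. By Lemma \ref{discrep} and (\ref{gauss}), the action of $\Aut S$ on $S\times\Gm$ preserves $\ord_{\mathcal S_0}$. So it acts on $\mathcal S$ by maps that are isomorphisms in codimension one, and it preserves the submodules
$$H^0\big(\mathcal S,\omega^{[-m]}_{\mathcal S/\A^1}\big)\subset H^0\big(S,\omega_S^{[-m]}\big)[u,u^{-1}].$$
As $-K$ is relatively ample, we get an algebraic action on $\mathcal S$ over $\A^1$.

Restriction to $\mathcal S_0$ gives a homomorphism $\Aut S\to\Aut\Pro_\tau$. For $m$ large and divisible, $H^0(S,\omega_S^{[-m]})$ is a faithful filtered representation of $\Aut S$, with associated graded $H^0(\Pro_\tau,\omega^{[-m]})$. So the kernel is unipotent. We divide $\Aut\Pro_\tau$ by its unipotent radical and obtain
$$\rho\colon\Aut S\longrightarrow T.$$
It has unipotent kernel, and on $T_v$ it is the inclusion.

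\emph{Step 3: the image of $\rho$ is $T_v$.} Suppose that $v_p\ne0$, and let $D$ be the divisor of the singular point $p$. The pullback of $\Of(D)$ to $\A^1$ is a line bundle that is equivariant for the trivial action of $\Aut S$ on $\A^1$. It has an invariant section that does not vanish at $u=1$. So $\Aut S$ acts trivially on all its fibers. On the fiber at $0$ it acts through $m_p\circ\rho$. The kernels of these characters $m_p$ intersect in $T_v$, and this finishes the proof.
\end{proof}

\begin{oss}\label{zerodiv}
Suppose that $a>1$. The characters $m_a$ and $m_b$ are independent, so the Levi subgroup at the generic point of $D_\tau$ is finite. The corresponding stratum has codimension one, and its Euler class is torsion. So Lemma \ref{glue} cannot be applied stratum by stratum.
\end{oss}

\subsection{Chow rings of the boundary divisors}

\begin{propos}\label{divisor}
Let $\tau$ be a leaf of $\Sigma$, and set $D=D_\tau\cap\PP_\Sigma$. The restriction $A^*(D)\to A^*(\B G_\tau)$ is an isomorphism, and it sends the first Chern class of the normal bundle to $m_c$. The same holds for integral singular cohomology.
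\end{propos}

\begin{proof}
The normal character was computed in Section \ref{stack}. We use the fact that a linear algebraic group and a Levi subgroup have classifying stacks with the same Chow ring and the same cohomology. For $\tau=(1,1,2)$, Proposition \ref{points} gives $D=\B\Aut\Pro_\tau$, and we are done.

In the other cases, $f\colon[V/T]\to D$ is smooth and bijective on complex points, by Proposition \ref{points} and Lemma \ref{slice}. By Proposition \ref{levi}, $f^*$ is an isomorphism on each stratum. For cohomology, the Gysin sequences and the five lemma finish the proof.

For Chow groups, let $V_j\subset V$ be the union of the orbits of dimension at most $j$. We compare the localization sequences on the two sides of $f$. By induction on $j$, it is enough to show that each pushforward $A_*^T(V_{j-1})\to A_*^T(V_j)$ is injective.

For $j=1$, the composite with the pushforward to $V$ is multiplication by $\prod_{p\in I}m_p$ on the domain $\Sym M_\tau$, so it is injective. The case $j=2$ occurs when $\dim V=2$. The module $A^T_*(V_1)$ is generated by the classes $\ell_a,\ell_b$ of the lines $v_a=0$ and $v_b=0$. We have $m_b\ell_a=m_a\ell_b$, both sides being the class of the origin. The images of $\ell_a$ and $\ell_b$ in $A^*_T(V)=\Sym M_\tau$ are $m_a$ and $m_b$. These are primitive and independent, hence coprime. So every relation between them is a multiple of the one just found, and the pushforward is injective.
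\end{proof}

\subsection{Restriction of classes to the toric surfaces}

For $\alpha\in A^*(\PP_\Sigma)$ and $\tau\in\Sigma$, let $\alpha_\tau\in A^*(\B G_\tau)$ be the pullback along the morphism $\B G_\tau\to\PP_\Sigma$ given by $\Pro_\tau$.

\begin{lemma}\label{compat}
For $\tau\in\Sigma$ different from $(1,1,1)$ we have $\alpha_\tau|_{H_\tau}=\alpha_{\tau'}|_{H_\tau}$.
\end{lemma}

\begin{proof}
We restrict the family (\ref{family}) to the line $s+t=1$, or to the line $t=1$ if $\tau=(1,1,2)$. The group $H_\tau$ acts on its fibers, so we get a morphism $\A^1\times\B H_\tau\to\PP_\Sigma$. The two classes are the pullbacks of $\alpha$ at $s=0$ and at $s=1$. They agree by homotopy invariance.
\end{proof}

Set $\delta_\sigma=[D_\sigma]$. If $\Pro_\tau$ has a singular point of type $W_\sigma$, corresponding to the entry $p$, then $(\delta_\sigma)_\tau=m_p$. Otherwise $(\delta_\sigma)_\tau=0$.

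\subsection{Mumford classes}

The universal surface $\Pi$ is flat, and it is projective over each $\PP_\Sigma$. Its relative canonical class $K$ is $\Q$-Cartier there. We define
$$\kappa_i=\Pi_*(-K)^{i+2}\in A^i_\Q(\PP).$$

\begin{lemma}\label{mumford}
In $A^*_\Q(\B T_\tau)[[t]]$ we have
$$\sum_{i\ge0}\kappa_it^i=\frac9{(1-x_at)(1-x_bt)(1-x_ct)}.$$
\end{lemma}

\begin{proof}
Let $h$ be the equivariant class of $-K$ on $\Pro_\tau$. Its value at $(0:0:1)$ is the sum of the weights of the two orbifold coordinates, which is $x_c$. The other two fixed points give $x_a$ and $x_b$. Restriction to the fixed points is injective with rational coefficients, so $(h-x_a)(h-x_b)(h-x_c)=0$. The formula follows from this relation and the equalities $\Pi_*1=\Pi_*h=0$ and $\Pi_*h^2=9$.
\end{proof}

\section{The Chow ring of $\PP$}

\subsection{Integer coefficients}

\begin{theorem}\label{main}
The map $\alpha\mapsto(\alpha_\tau)$ is an isomorphism of graded rings
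$$
A^*(\PP)\simeq\Big\{(f_\tau)\in\prod_\tau A^*(\B G_\tau)\ :\ f_\tau|_{H_\tau}=f_{\tau'}|_{H_\tau}\text{ for all }\tau\ne(1,1,1)\Big\}.
$$
The same holds for each $\PP_\Sigma$, with the product taken over $\Sigma$. Both statements also hold for integral singular cohomology.
\end{theorem}

\begin{proof}
We treat $\PP_\Sigma$ by induction on the size of $\Sigma$. If $\Sigma$ has one element, then $\PP_\Sigma=\B\PGL_3$. Otherwise choose a leaf $\tau$, and set $D=D_\tau\cap\PP_\Sigma$. Its complement is $\PP_{\Sigma\smallsetminus\{\tau\}}$.

By Proposition \ref{divisor} and (\ref{split}), we have $A^*(D)=A^*(\B H_\tau)[m_c]$, and the normal bundle has first Chern class $m_c$. This is not a zero divisor. So Lemma \ref{glue} gives
$$A^*(\PP_\Sigma)\simeq A^*(\PP_{\Sigma\smallsetminus\{\tau\}})\times_{A^*(\B H_\tau)}A^*(\B G_\tau).$$
By Lemma \ref{compat}, the map from the first factor to $A^*(\B H_\tau)$ is $\alpha\mapsto\alpha_{\tau'}|_{H_\tau}$. This completes the induction, and we pass to the limit over $\Sigma$.

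The proof for cohomology is the same. The transition maps are surjective, so $H^*(\PP,\Z)$ is the limit of the rings $H^*(\PP_\Sigma,\Z)$.
\end{proof}

All the factors are known. The ring $A^*(\B\PGL_3)$ was computed by Vezzosi \cite{Vez} and Vistoli \cite{Vis}; it vanishes in degree one, and its torsion is killed by $3$. We have $A^*(\B\SO_3)=\Z[c_2,c_3]/(2c_3)$ by \cite{Pan}. The remaining factors are the polynomial rings $\Sym M_\tau$, with the restriction maps (\ref{restr}).

\begin{corol}
We have $A^1(\PP)=\prod_{\tau\ne(1,1,1)}\Z\,\delta_\tau$. The torsion of $A^*(\PP)$ is killed by $6$.
\end{corol}

\begin{proof}
In degree one, each step of the induction adds a free summand generated by $\delta_\tau$. Only the first two factors in Theorem \ref{main} have torsion.
\end{proof}

\begin{corol}\label{top}
The cycle class map is an isomorphism $A^*(\PP)\simeq H^{\mathrm{even}}(\PP,\Z)$. Moreover, $\PP$ has the weak homotopy type of the space obtained from the $\B G_\tau$ by joining $\B G_\tau$ to $\B G_{\tau'}$ with a cylinder $\B H_\tau\times[0,1]$.
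\end{corol}

\begin{proof}
The first claim holds for $\B\PGL_3$ by \cite{Vis}, and it is standard for $\SO_3$, for tori and for their products. So it follows from Theorem \ref{main}.

Let $E_\Sigma$ be the part of the glued space indexed by $\Sigma$. The families in the proof of Lemma \ref{compat} define compatible maps $E_\Sigma\to\PP_\Sigma$. The restrictions $H^*(\B G_\tau)\to H^*(\B H_\tau)$ are surjective. So by Mayer--Vietoris and Theorem \ref{main}, these maps are isomorphisms on integral cohomology. Both spaces have finitely generated homology in each degree. Both are simply connected: $E_\Sigma$ because all the groups are connected, and $\PP_\Sigma$ because it is smooth and contains $\B\PGL_3$ as a dense open substack. We apply Whitehead's theorem and pass to the union.
\end{proof}

\subsection{Rational coefficients}

Take one triangle for each ordered Markov triple, and label its vertices with the three entries. When two triples differ by a mutation, glue their triangles along the edge of the two unchanged entries. The result is the Farey triangulation $\F$. Each vertex $v$ carries a Markov number $p(v)$, and $S_3$ acts on $\F$ by permuting the entries.

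Introduce a variable $x_v$ for each vertex. The ring $\Q[\F]$ consists, in each degree, of all possibly infinite linear combinations of monomials whose support is a face of $\F$. The other monomials are set equal to zero. We put
$$\theta=\sum_vp(v)^2x_v,$$
and we let $e_k$ be the sum of all squarefree monomials of degree $k$.

\begin{theorem}\label{rational}
There is an isomorphism of graded rings
$$A^*_\Q(\PP)\simeq\big(\Q[\F]/(\theta)\big)^{S_3}$$
with the following properties.
\begin{enumerate}
\item The Mumford classes are given by
$$\sum_{i\ge0}\kappa_it^i=\frac9{1-e_1t+e_2t^2-e_3t^3}.$$
They generate a polynomial ring on $\kappa_1,\kappa_2,\kappa_3$.
\item We have $\kappa_1=-9\sum_{\tau}\big(c-\frac1c\big)\delta_\tau$, where $\tau=(a,b,c)$ runs over the triples other than $(1,1,1)$.
\item The ring $A^*_\Q(\PP_\Sigma)$ is generated by $\kappa_2$, $\kappa_3$ and the classes $\delta_\tau$. If $\Sigma$ has $N\ge2$ elements, its Hilbert series is
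$$\frac1{(1-t^2)(1-t^3)}+\frac t{(1-t)(1-t^2)}+\frac{(N-2)\,t}{(1-t)^2}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
For a face $\phi$ of $\F$, let $\Q[\phi]$ be the polynomial ring on its vertices. Consider the sequence
$$0\to\Q[\F]\to\prod_{\text{triangles }\phi}\Q[\phi]\to\prod_{\text{edges }\phi}\Q[\phi]\to0,$$
where the last map takes the difference of the restrictions from the two adjacent triangles. The triangles that contain the support of a given monomial form a subtree of the dual tree. The coefficients of that monomial give the augmented cochain complex of this subtree. So the sequence is exact.

The element $\theta$ is not a zero divisor on the last term, so the sequence stays exact modulo $\theta$. Thus $\Q[\F]/(\theta)$ is the ring of families of elements of the rings $\Q[\phi]/(\theta)$, one for each triangle, that agree on the edges.

By (\ref{linear}), the ring of a triangle labelled by $\tau$ is $A^*_\Q(\B T_\tau)$. The two restrictions (\ref{restr}) both send
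$$x_a\mapsto-3b/a,\qquad x_b\mapsto3a/b,$$
and both send the third variable to zero. So agreement on the edge between $\tau$ and $\tau'$ means agreement on $H_\tau$. For $H_\tau=\SO_3$ we use that restriction to a maximal torus is injective with rational coefficients.

The stabilizer in $S_3$ of a triangle labelled by $\tau$ is the Weyl group of $G_\tau$. Its invariants in $A^*_\Q(\B T_\tau)$ form $A^*_\Q(\B G_\tau)$. So the $S_3$-invariant families are exactly those of Theorem \ref{main}, with rational coefficients. This gives the isomorphism.

(1) On each triangle, $e_k$ restricts to the $k$-th elementary symmetric function. So the formula follows from Lemma \ref{mumford}. It shows that the Mumford classes generate the same ring as $e_1,e_2,e_3$, and as $\kappa_1,\kappa_2,\kappa_3$. A relation among $e_1,e_2,e_3$ is a symmetric polynomial in three variables that vanishes on all the planes (\ref{linear}). There are infinitely many of these planes, so the polynomial is zero.

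(2) By (\ref{linear}), on each triangle we have
$$x_a+x_b+x_c=\sum_p(1-p^2)x_p=-\sum_p\Big(p-\frac1p\Big)m_p.$$
The entries $p=1$ contribute nothing. The other $m_p$ are the restrictions of the boundary classes.

(3) At the step that adds a leaf $\tau$, the kernel of restriction is the injective image of $A^*(D)=A^*(\B G_\tau)$ under pushforward. This gives the Hilbert series. By the projection formula, it remains to check that the listed classes generate each ring $A^*_\Q(\B G_\tau)$. For $(1,1,1)$ we have $e_1=0$, and $\kappa_2=-9e_2$ and $\kappa_3=9e_3$ generate. For $(1,1,2)$ the ring is $\Q[x_c,x_ax_b]$, which is generated by $m_c$ and $\kappa_2$. For every other triple $b>1$, so $m_b$ and $m_c$ are restrictions of boundary classes, and they generate.
\end{proof}

As a check on (2), let $C$ be a smooth projective curve. Blow up a smooth conic in one fiber of $\Pro^2\times C\to C$. The relative canonical class of the result has cube $3\cdot6-4=14$. Contracting the strict transform of that fiber lowers this number by $1/2$, and gives a family with one fiber $\Pro(1,1,4)$, transverse to $D_{(1,1,2)}$. So $\kappa_1$ has degree $-27/2=-9\,(2-\frac12)$ on this family.

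\end{document}
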